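\documentclass[12pt]{amsart}

\usepackage[hmargin=2.5cm,bmargin=2.5cm,tmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\me}{\mathsf{e}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\Graph}{{\mathcal G}}

\title[Edge connectivity without symmetrization]{Edge connectivity and the
spectral gap of quantum graphs: a proof without symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short proof of the lower bound of Berkolaiko, Kennedy, Kurasov and
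  Mugnolo on the spectral gap of the $p$-Laplacian on a metric graph in terms of
  its edge connectivity, for all $p\in(1,\infty)$ and all values of the
  connectivity. The proof estimates the total variation of one explicit function
  of the eigenfunction, from above by Young's inequality and from below by
  counting edges. It uses no symmetrization, graph surgery, coarea formula or
  spectral theory of the interval. For $p=2$ it also shows that the correction
  term in the bound can be taken cubic, rather than linear, in the length of the
  longest edge.
\end{abstract}

\maketitle

\section{Introduction}

A graph has edge connectivity at least $\eta$ if, however its vertices are
divided into two nonempty classes, at least $\eta$ edges run between the classes.
Such a graph has no narrow passage to hold back diffusion, so its Laplacian should
have a large \emph{spectral gap}, that is, a large first nonzero eigenvalue. For
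combinatorial graphs on $V$ vertices this was made precise by
Fiedler~\cite{Fie73}, who bounded the gap from below by $2\eta(1-\cos(\pi/V))$.

The subject of this note is the corresponding estimate for the spectral gap
$\mu_1(\Graph)$ of a metric graph $\Graph$ of total length $L$ with natural vertex
conditions. Nicaise~\cite{Nic87} proved that $\mu_1(\Graph)\ge\pi^2/L^2$; other
proofs were found by Friedlander~\cite{Fri05}, using symmetrization, and by
Kurasov and Naboko~\cite{KN14}, using Eulerian cycles. Band and
L\'evy~\cite{BL17} raised the bound to $4\pi^2/L^2$ for graphs without bridges.
The main result of Berkolaiko, Kennedy, Kurasov and
Mugnolo~\cite[Thm.~3.4]{BKKM17} is the estimate
\begin{equation}\label{eq:intro}
  \mu_1(\Graph)\ge\left(\frac{\eta\pi}{L+(\eta-2)\ell_{\max}}\right)^2,
  \qquad \eta\ge2,
\end{equation}
in which $\ell_{\max}$ is the largest edge length, together with its version for
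the $p$-Laplacian; see Theorem~\ref{thm:main} below.

Their proof has several stages. Points of a level set of the eigenfunction are
glued together, and its positive part is rearranged onto a star with loops. An
inequality of P\'olya--Szeg\H{o} type is derived from the coarea formula. The star
then undergoes three surgery operations, after which its first eigenvalue can be
identified with the known eigenvalue of an interval. For $p=2$, the bounds of
Nicaise and of Band and L\'evy were later recovered by surgery in~\cite{BKKM19},
but we know of no second proof that covers $\eta\ge3$.

\medskip

We are going to prove the theorem without modifying the graph or comparing it with
another one. The idea is easiest to see for $p=2$. Take an eigenfunction with
eigenvalue $k^2$, and rescale its positive and negative parts separately to obtain
a function $u$ with range $[-1,1]$. Then $f:=\arcsin u+u\sqrt{1-u^2}$ ranges over
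an interval of length $\pi$, and
\begin{displaymath}
  k\int_\Graph|f'|\dx=\int_\Graph 2k|u'|\sqrt{1-u^2}\dx
  \le\int_\Graph\big(|u'|^2-k^2u^2+k^2\big)\dx=k^2L .
\end{displaymath}
On the other hand, $f$ runs through its whole range at least twice, and through
the part between its extreme vertex values at least $\eta$ times. The remaining
part has length at most $k\ell_{\max}$, by the same computation inside a single
edge. Thus $kL\ge2\pi+(\eta-2)(\pi-k\ell_{\max})$, which is~\eqref{eq:intro}.

The ingredients have well-known ancestors. To bound the variation of a function of
the eigenfunction from both sides is the scheme of Cheeger's
inequality~\cite{Che70}, which Nicaise~\cite{Nic87} carried over to metric graphs;
the function used there is the square. The use of Young's or H\"older's inequality
to produce an exact derivative is associated with Modica and Mortola~\cite{MM77},
and for sharp inequalities in one variable it goes back to Schmidt~\cite{Sch40}
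and Sz.-Nagy~\cite{SzN41}. Our Lemma~\ref{lem:lower} is an integrated form of the
count of preimages in~\cite{BL17} and~\cite[Lemma~3.7]{BKKM17}. What we add is the
observation that, for the right $f$, a single inequality on the components of
superlevel sets gives both the sharp constant and the correction term. No result
from these papers is used in the proof.

\section{Quantum graphs: The edge connectivity estimate via total variation}

We work in the setting of~\cite[\S~3]{BKKM17}. All functions are real-valued,
$\mV$ is the vertex set of $\Graph$, each edge $\me$ is parametrized by
$[0,\ell_\me]$, and $|A|$ is the length of a subset $A$ of $\Graph$ or of
$\mathbb R$.

\begin{assumption}
  The metric graph $\Graph$ is connected and has finitely many edges, each of
  finite positive length; loops and parallel edges may occur. Vertices of degree
  two have been suppressed, except that a cycle retains one vertex.
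\end{assumption}

\begin{definition}\label{def:eta}
  The \emph{discrete edge connectivity} $\eta$ of $\Graph$ is the least number of
  edges joining $S$ to $\mV\setminus S$, taken over all nonempty proper subsets
  $S$ of $\mV$. If there is only one vertex, then $\eta:=2$.
\end{definition}

Fix $p\in(1,\infty)$, and let $W^{1,p}(\Graph)$ consist of the continuous
functions on $\Graph$ that are of class $W^{1,p}$ on each edge. A number $\mu$ is
an \emph{eigenvalue} of the $p$-Laplacian with natural vertex conditions, with
\emph{eigenfunction} $0\ne\psi\in W^{1,p}(\Graph)$, if
\begin{equation}\label{eq:weak}
  \int_\Graph|\psi'|^{p-2}\psi'\varphi'\dx=\mu\int_\Graph|\psi|^{p-2}\psi\varphi\dx
  \qquad\text{for all }\varphi\in W^{1,p}(\Graph).
\end{equation}
We write $\mu_1^{(p)}(\Graph)$ for the infimum of the positive eigenvalues, and set
\begin{displaymath}
  q:=\frac{p}{p-1},\qquad \pi_p:=\frac{2\pi}{p\sin(\pi/p)} .
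\end{displaymath}

\begin{theorem}[{\cite[Thm.~3.4]{BKKM17}}]\label{thm:main}
  Suppose that $\Graph$ has total length $L$, largest edge length $\ell_{\max}$
  and discrete edge connectivity $\eta\ge2$. Then for every $p\in(1,\infty)$
  \begin{equation}\label{eq:two}
    \mu_1^{(p)}(\Graph)\ge(p-1)\left(\frac{2\pi_p}{L}\right)^p
  \end{equation}
  and
  \begin{equation}\label{eq:eta}
    \mu_1^{(p)}(\Graph)\ge
    (p-1)\left(\frac{\eta\pi_p}{L+(\eta-2)\ell_{\max}}\right)^p .
  \end{equation}
\end{theorem}

We prepare for the proof with two lemmas. The first is the only place where the
connectivity enters. We write $\osc_A f:=\max_A f-\min_A f$.

\begin{lemma}\label{lem:lower}
  Every $f\in W^{1,p}(\Graph)$ satisfies
  \begin{displaymath}
    \int_\Graph|f'|\dx\ge2\osc_\Graph f+(\eta-2)\osc_\mV f .
  \end{displaymath}
\end{lemma}

\begin{proof}
  Let $J:=[\min_\mV f,\max_\mV f]$, and let $J_\me\subset J$ be the closed
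  interval between the values of $f$ at the two ends of the edge $\me$. On its way
  from one of these values to the other, $f$ visits both endpoints of the interval
  $f(\me)$. Hence
  \begin{displaymath}
    \int_\me|f'|\dx\ge|J_\me|+2\,|f(\me)\setminus J_\me|
    \ge|J_\me|+2\,|f(\me)\setminus J| .
  \end{displaymath}
  Each interior point $t$ of $J$ lies in at least $\eta$ of the intervals $J_\me$,
  by Definition~\ref{def:eta} with $S=\mV\cap\{f>t\}$. The sets
  $f(\me)\setminus J$ cover $f(\Graph)\setminus J$. Summing over the edges
  therefore gives $\int_\Graph|f'|\dx\ge\eta|J|+2(\osc_\Graph f-|J|)$.
\end{proof}

The second lemma is the only place where the eigenvalue equation enters.

\begin{lemma}\label{lem:upper}
  Let $\mu=(p-1)k^p$, with $k>0$, be an eigenvalue. Then there is a function
  $f\in W^{1,p}(\Graph)$ with range $[-\pi_p/2,\pi_p/2]$ such that
  \begin{equation}\label{eq:upper}
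    \int_\Omega|f'|\dx\le k|\Omega|
  \end{equation}
  for every connected component $\Omega$ of $\{f>c\}$ or of $\{f<-c\}$, where
  $c\ge0$, and also for $\Omega=\Graph$.
\end{lemma}

\begin{proof}
  An eigenfunction $\psi$ changes sign, by~\eqref{eq:weak} with $\varphi=1$. Put
  $u:=\psi/\max\psi$ where $\psi\ge0$ and $u:=\psi/|\min\psi|$ where $\psi<0$.
  Then $u\in W^{1,p}(\Graph)$ has range $[-1,1]$. Define
  \begin{equation}\label{eq:f}
    f:=\Phi(u),\qquad \Phi(r):=q\int_0^r(1-|s|^p)^{1/q}\,{\rm d}s .
  \end{equation}
  The function $\Phi$ is odd, strictly increasing and $C^1$ on $[-1,1]$. By
  Euler's beta integral and reflection formula,
  \begin{displaymath}
    \Phi(1)=\tfrac qp\,B\big(\tfrac1p,1+\tfrac1q\big)
    =\tfrac1p\,\Gamma\big(\tfrac1p\big)\Gamma\big(\tfrac1q\big)=\tfrac12\pi_p ,
  \end{displaymath}
  so $f$ has the required range. Young's inequality $ab\le a^p/p+b^q/q$ and the
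  identity $p/q=p-1$ give, almost everywhere,
  \begin{equation}\label{eq:young}
    \frac{|f'|}{k}=q\,\frac{|u'|}{k}\,(1-|u|^p)^{1/q}
    \le\frac{|u'|^p}{\mu}+1-|u|^p .
  \end{equation}

  A component $\Omega$ of $\{f>c\}$ is a component of $\{\psi>t\}$ for some
  $t\ge0$. Since $\psi=t$ on $\partial\Omega$, we may take $\varphi=\psi-t$ on
  $\Omega$ and $\varphi=0$ elsewhere in~\eqref{eq:weak}. This yields
  \begin{displaymath}
    \int_\Omega|\psi'|^p\dx=\mu\int_\Omega\psi^{p-1}(\psi-t)\dx
    \le\mu\int_\Omega|\psi|^p\dx .
  \end{displaymath}
  On $\Omega$ the function $u$ is a constant multiple of $\psi$, so
  $\int_\Omega|u'|^p\dx\le\mu\int_\Omega|u|^p\dx$ as well.
  Integrating~\eqref{eq:young} over $\Omega$ now proves~\eqref{eq:upper}. For the
  components of $\{f<-c\}$, replace $\psi$ by $-\psi$, which turns $f$ into $-f$.
  For $\Omega=\Graph$, sum over the components of $\{f>0\}$ and $\{f<0\}$, and
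  recall that $f'=0$ almost everywhere on $\{f=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\mu=(p-1)k^p$ be any positive eigenvalue and let $f$ be as in
  Lemma~\ref{lem:upper}. The two lemmas give
  \begin{equation}\label{eq:key}
    kL\ge\int_\Graph|f'|\dx\ge2\pi_p+(\eta-2)\osc_\mV f .
  \end{equation}
  In particular $kL\ge2\pi_p$, which proves~\eqref{eq:two}. For~\eqref{eq:eta} it
  suffices to show that
  \begin{equation}\label{eq:osc}
    \osc_\mV f\ge\pi_p-k\ell_{\max}=:2c ,
  \end{equation}
  because~\eqref{eq:key} then yields $k\big(L+(\eta-2)\ell_{\max}\big)\ge\eta\pi_p$.

  We may assume $c>0$. Suppose that $f<c$ at every vertex, and let $\Omega$ be a
  component of $\{f>c\}$ on which $f$ attains its maximum $\pi_p/2$. The closure
  of $\Omega$ contains no vertex, so $\Omega$ is an interval inside one edge, with
  $|\Omega|<\ell_{\max}$. Along this interval $f$ rises from $c$ to $\pi_p/2$ and
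  returns to $c$. By~\eqref{eq:upper},
  \begin{displaymath}
    k\ell_{\max}=2\left(\frac{\pi_p}{2}-c\right)\le\int_\Omega|f'|\dx
    \le k|\Omega|<k\ell_{\max},
  \end{displaymath}
  a contradiction. Hence $\max_\mV f\ge c$. In the same way $\min_\mV f\le-c$,
  and~\eqref{eq:osc} follows.
\end{proof}

\begin{remark}[Graphs with bridges]
  Neither lemma requires $\eta\ge2$. For $\eta=1$, inequality~\eqref{eq:key} gives
  $kL\ge2\pi_p-\osc_\mV f\ge\pi_p$, that is,
  $\mu_1^{(p)}(\Graph)\ge(p-1)(\pi_p/L)^p$. For $p=2$ this is Nicaise's
  inequality, so the argument also covers the case $\eta=1$
  of~\cite[Cor.~3.5]{BKKM17}.
\end{remark}

\subsection{Implications for the linear Laplacian}

When $p=2$, the eigenfunction is a sine wave on each edge. Using this in place
of~\eqref{eq:osc} sharpens the theorem whenever $\eta\ge3$ and $k\ell_{\max}<\pi$.

\begin{proposition}
  Let $p=2$ and $\eta\ge2$, and let $k^2$, with $k>0$, be an eigenvalue. Then
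  \begin{equation}\label{eq:sine}
    kL+(\eta-2)\big(k\ell_{\max}-\sin(k\ell_{\max})\big)\ge\eta\pi .
  \end{equation}
  In particular, the spectral gap $\mu_1(\Graph)=\mu_1^{(2)}(\Graph)$ satisfies
  \begin{equation}\label{eq:cubic}
    L\sqrt{\mu_1(\Graph)}\ge
    \eta\pi-\frac{\eta-2}{6}\left(\frac{\eta\pi\ell_{\max}}{L}\right)^3 .
  \end{equation}
\end{proposition}

\begin{proof}
  Put $\theta:=k\ell_{\max}$, and let $\psi$, $u$ and $f$ be as in the proof of
  Lemma~\ref{lem:upper}; now $\Phi(r)=\arcsin r+r\sqrt{1-r^2}$.
  By~\eqref{eq:key}, inequality~\eqref{eq:sine} follows once we show that
  $\osc_\mV f\ge\pi-\theta+\sin\theta$. The right-hand side is nonpositive for
  $\theta\ge\pi$, so let $\theta<\pi$.

  We claim that $u\ge\cos(\theta/2)$ at some vertex. This is clear if $\psi$
  attains its maximum at a vertex. Otherwise it does so at an interior point $x_0$
  of an edge. On that edge $\psi(x)=\psi(x_0)\cos(k(x-x_0))$, and one of its ends
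  lies within distance $\ell_{\max}/2$ of $x_0$, which proves the claim. Therefore
  \begin{displaymath}
    \max_\mV f\ge\Phi\big(\cos(\theta/2)\big)=\tfrac12(\pi-\theta+\sin\theta).
  \end{displaymath}
  The same holds for $-f$, and~\eqref{eq:sine} is proved.

  Finally, take $k=\sqrt{\mu_1(\Graph)}$. If $kL\ge\eta\pi$,
  then~\eqref{eq:cubic} is trivial. If not, insert
  $\theta-\sin\theta\le\theta^3/6\le(\eta\pi\ell_{\max}/L)^3/6$
  into~\eqref{eq:sine}.
\end{proof}

\end{document}
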